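\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic automorphisms and torus actions]{Cyclic automorphisms and torus actions on Fano type surfaces}
\author{Claude}
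\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a Fano type surface with a large cyclic automorphism group has a log crepant torus action. Moraga's theorem also asserts that the torus contains a subgroup of bounded index. We show that this is false in general, and we prove it outside the one case in which it is obstructed. His theorem on groups of rank two is recovered in full.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

It is a classical problem to decide when an automorphism of finite order of a rational surface is birationally conjugate to an element of a torus. The basic obstruction is an irrational curve of fixed points (see~\cite{BB00}). Blanc showed that automorphisms of odd order greater than $15$ are always conjugate to linear ones, whereas the obstruction occurs in every even order~\cite{Bla07}. A Fano type surface carries more structure. By the work of Shokurov~\cite{Sho00} and Birkar~\cite{Bir19}, it has a log Calabi--Yau boundary of bounded index, and one may ask for a torus which preserves such a boundary.

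This question was studied by Moraga~\cite{Mor20a}; all our references are to the version of January 2020. His main theorem~\cite[Theorem 1]{Mor20a} asserts that there is a constant $N$ with the following property. Whenever a cyclic group $G$ of order at least $N$ acts faithfully on a Fano type surface $X$, one can find a $G$-invariant $N$-complement $B$, a subgroup $A\leqslant G$ of index at most $N$, and an $A$-equivariant crepant model $(X',B')$ of $(X,B)$ with $A<\Gm\leqslant\Aut(X',B')$.

The aim of this article is to give a simple proof of as much of this statement as is true. It cannot be proved in full, because the bound on the index fails. Below, to \emph{fix} a curve means to fix it pointwise.

\begin{introthm}\label{thm:counter}
For each $k\geq 3$, there is a klt del Pezzo surface $X$ with a subgroup $G\simeq\zz_{2^k}$ of $\Aut(X)$ whose involution fixes a curve of genus $2^{k-2}-1$. No non-trivial subgroup of $G$ is contained in a $\Gm$-action on a birational model of $X$. In particular, \cite[Theorem 1]{Mor20a} is false as stated.
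\end{introthm}

Our main result says that such an involution is the only obstruction, and that it affects nothing except the index.

\begin{introthm}\label{thm:main}
There is a positive integer $N$ with the following property. Let $X$ be a Fano type surface and let $G\leqslant\Aut(X)$ be a finite cyclic group of order at least $N$. Then one can find a subgroup $A\leqslant G$, a boundary $B$ on $X$, and an $A$-equivariant birational map $X\dashrightarrow X':=\pp^1\times\pp^1$ such that:
\begin{enumerate}
\item $(X,B)$ is a $G$-invariant log canonical pair with $N(K_X+B)\sim 0$;
\item its crepant transform is a log pair $(X',B')$, with $B'=D\times\pp^1+\pp^1\times\{0,\infty\}$ for a boundary $D$ on $\pp^1$;
\item $A<\Gm\leqslant\Aut(X',B')$, where $\Gm$ acts on the second factor; and
\item either $[G:A]\leq N$, or $G$ contains an involution fixing an irrational curve and $A$ consists of all the elements of $G$ of odd order.
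\end{enumerate}
\end{introthm}

In the second alternative of (4), no larger subgroup of $G$ lies in a $\Gm$-action on any birational model (Lemma~\ref{lem:obstruction}). Thus, $A$ cannot be improved. Theorem~\ref{thm:main} gives the whole of~\cite[Theorem 1]{Mor20a} when no involution of $G$ fixes an irrational curve, for instance when $|G|$ is odd. With no extra hypothesis, it gives~\cite[Theorem A]{Mor20a}, the existence of a log crepant torus action.

The second main theorem of~\cite{Mor20a} is correct as stated, and a small part of our argument proves it. Its hypothesis is written there as $g_2(G)\geq N$.

\begin{introthm}\label{thm:rank2}
There is a positive integer $N$ with the following property. Let $X$ be a Fano type surface and let $G\leqslant\Aut(X)$ be a finite group with no cyclic subgroup of index at most $N$. Then one can find a normal abelian subgroup $A\leqslant G$ of index at most $N$, a boundary $B$ on $X$, and an $A$-equivariant birational map $X\dashrightarrow X':=\pp^1\times\pp^1$ such that:
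\begin{enumerate}
\item $(X,B)$ is a $G$-invariant log canonical pair with $K_X+B\sim 0$;
\item its crepant transform is $(X',B')$, where $B'$ is the reduced toric boundary; and
\item $A<\Gm^2\leqslant\Aut(X',B')$.
\end{enumerate}
\end{introthm}

Section~\ref{sec:proofs} contains versions for log pairs. For Theorem~\ref{thm:rank2}, we reach the full generality of~\cite[Theorem 3.1]{Mor20a}. For Theorem~\ref{thm:main}, we allow a reduced boundary. The version with fractional coefficients~\cite[Theorem 3.2]{Mor20a} fails even for groups of prime order (Example~\ref{ex:pair}).

We begin as Moraga does: we pull back a bounded complement from $X/G$, run an equivariant minimal model program, and separate the actions on the fibers and on the base. From there, \cite{Mor20a} relies on the Jordan property for Cremona groups~\cite{PS16}, the automorphism groups of del Pezzo surfaces, the canonical bundle formula, and the characterizations of toric pairs and toric morphisms by complexity~\cite{BMSZ18,Sho00}. The extension of Theorem~\ref{thm:rank2} to all dimensions~\cite{Mor20b} uses complexity and the boundedness of Fano varieties. We invoke none of these. Instead, we write the pluricanonical form of the complement as
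\[
\frac{1}{P(x,y)}\left(\frac{dx}{x}\wedge\frac{dy}{y}\right)^{M}
\]
in coordinates which diagonalize the group, and we show that the Newton polygon of $P$ is a point or a segment. The torus can then be read off. In one case the complement has to be chosen with care, and we take one with a maximal set of log canonical places. We exploit this choice by Shokurov's method of lifting complements from a boundary curve~\cite{Sho00}. The boundedness of complements, which~\cite{Mor20a} also takes as given, is our only input beyond the standard theory of log surfaces.

\section{Preliminaries}

We work over an algebraically closed field $\kk$ of characteristic zero. Surfaces are normal and projective. Our terminology for singularities of pairs is that of~\cite{KM98}.

\subsection{Fano type surfaces and complements}

Here we fix notation and state the results that we quote.

\begin{definition}
A surface $X$ is of \emph{Fano type} if there is a klt pair $(X,\Theta)$ with $-(K_X+\Theta)$ ample. It is equivalent to require it to be nef and big. A \emph{complement} on a projective variety $X$ is a $\qq$-divisor $B\geq0$ with $(X,B)$ lc and $K_X+B\sim_\qq0$. It is an \emph{$M$-complement} if $M(K_X+B)\sim0$. An \emph{lc place} of $B$ is a prime divisor on or over $X$ of log discrepancy zero.
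\end{definition}

For an $M$-complement $B$, there is a rational $M$-canonical form $\omega=\omega_B$, unique up to a scalar, with $\ddiv_X(\omega)=-MB$. Every automorphism of $(X,B)$ multiplies $\omega$ by a scalar. The crepant transform of $B$ on a birational model $Y$ is $B_Y:=-\frac1M\ddiv_Y(\omega)$.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] A Fano type surface is rational and klt, its nef divisors are semiample, and one can run a minimal model program for any divisor on it. Its images under birational morphisms are of Fano type~\cite[\S2]{PS09}. So are its finite quotients, as one sees by averaging $\Theta$.
\item[(F2)] Let $B\geq0$ be a $\qq$-divisor on a smooth surface $Y$. If $\operatorname{mult}_pB\leq1$, then every divisor with center $p$ has log discrepancy at least one. If $E\not\subset\Supp B$ is a smooth curve through $p$, then $(Y,E+B)$ is lc (resp.\ plt) near $p$ if and only if $(B\cdot E)_p\leq1$ (resp.\ $<1$). See~\cite[Theorems 4.5 and 5.50]{KM98}.
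\item[(F3)] Let $(W,S)$ be an lc surface pair with $S$ reduced, and let $E$ be the normalization of a component of $S$. The different, given by $(K_W+S)|_E=K_E+\operatorname{Diff}$, has \emph{standard} coefficients, that is, $1$ or $1-\frac1r$ with $r\in\zz_{>0}$. The component has at worst nodes, and both preimages of a node have coefficient one. See~\cite[Theorem 4.15]{KM98} and~\cite[\S3.3]{Kol13}.
\end{enumerate}

The next theorem is a special case of~\cite[Theorem 1.2]{FM20}. The theorems of the introduction only need it for standard coefficients, where it follows from~\cite[Theorem 1.7]{Bir19}.

\begin{theorem}\label{thm:bounded}
Let $\Lambda\subset\qq\cap[0,1]$ be a DCC set with rational accumulation points. There is a positive integer $M$ with the following property. If $V$ is a Fano type surface, $(V,\Delta)$ is lc with coefficients in $\Lambda$, and $-(K_V+\Delta)$ is nef, then $V$ has an $M$-complement $B\geq\Delta$.
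\end{theorem}

\begin{lemma}\label{lem:curves}
Let $B$ be an $M$-complement on a smooth Fano type surface $Y$, and let $C$ be an irreducible curve with $C^2\leq0$. Then $C\simeq\pp^1$. If $C\not\subset\lfloor B\rfloor$, then $C^2\geq-2M$ and $K_Y\cdot C\leq 2M$.
\end{lemma}

\begin{proof}
We have $(K_Y+C)\cdot C\leq(K_Y+\Theta)\cdot C<0$, so $C\simeq\pp^1$. Suppose that $C$ has coefficient $b<1$ in $B$. Then $-2=(C-B)\cdot C\leq(1-b)C^2\leq C^2/M$, and $K_Y\cdot C=-2-C^2$.
\end{proof}

\subsection{Maximal $G$-invariant complements}

In this subsection, $G$ is a finite group of automorphisms of a Fano type surface $X$. The first statement and its proof are taken from~\cite[\S2.2]{Mor20a}.

\begin{corollary}\label{cor:invariant}
For $\Lambda$ as in Theorem~\ref{thm:bounded}, there is a positive integer $M(\Lambda)$ with the following property. Let $\Delta$ be a $G$-invariant boundary on $X$, with coefficients in $\Lambda$, which is bounded above by a complement. Then there is a $G$-invariant $M(\Lambda)$-complement $B\geq\Delta$.
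\end{corollary}

\begin{proof}
The divisor $K_X+\Delta$ is the pull-back of some $K_V+\Delta_V$ on $V=X/G$. The coefficients of $\Delta_V$ have the form $1-\frac{1-\lambda}{r}$ with $\lambda\in\Lambda\cup\{0\}$ and $r\in\zz_{>0}$. These numbers form a DCC set with rational accumulation points. Averaging the given complement over $G$, we see that $\Delta_V$ is bounded above by a complement. Hence, a $-(K_V+\Delta_V)$-minimal model program ends with an lc pair $(V',\Delta')$ to which Theorem~\ref{thm:bounded} applies. The pull-back of $K_{V'}+\Delta'$ to $V$ is at least $K_V+\Delta_V$. So the complement given by the theorem pulls back crepantly to the required complement on $X$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $B$ be a $G$-invariant complement on $X$. There is a $G$-equivariant resolution $Y\to X$ such that:
\begin{enumerate}
\item $Y$ is of Fano type and the crepant pull-back $B_Y$ is effective;
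\item $\Supp B_Y$ has simple normal crossings along $S:=\lfloor B_Y\rfloor$; and
\item $(X,B)$ and $(Y,S)$ have the same lc places.
\end{enumerate}
We call $Y$ a \emph{good model} of $(X,B)$.
\end{lemma}

\begin{proof}
On the minimal resolution, the crepant pull-backs of $B$ and $\Theta$ are effective. Blow up all the points at which the pull-back of $B$ has multiplicity greater than one and its support is not snc, and repeat. The process stops by embedded resolution of curves. Each new curve has positive coefficient in $B_Y$. So $(1-\epsilon)B+\epsilon\Theta$ has effective crepant pull-back for small $\epsilon>0$, which proves (1). At every point of $Y$, either $B_Y$ has snc support or it has multiplicity at most one. This gives (2) and, by (F2), also (3).
\end{proof}

\begin{definition}
A $G$-invariant complement on $X$ is \emph{maximal} if no $G$-invariant complement, of any index, has a strictly larger set of lc places.
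\end{definition}

\begin{lemma}\label{lem:maximal}
Let $M=M(\{0,1\})$. Let $\Delta$ be a $G$-invariant reduced divisor on $X$, possibly zero, which is bounded above by a complement. Then there is a maximal $G$-invariant $M$-complement $B\geq\Delta$.
\end{lemma}

\begin{proof}
Given a $G$-invariant $M$-complement $B\geq\Delta$, let $V_B\subset H^0(X,-MK_X)$ be the subspace of sections which, as rational pluri-anticanonical forms, vanish to order at least $M$ along every lc place of $B$. It contains $\omega_B^{-1}$. Choose $B$ with $\dim V_B$ minimal.

Suppose that a $G$-invariant complement $B'$ has a strictly larger set of lc places. Apply Corollary~\ref{cor:invariant} to the reduced part of the boundary on a good model of $(X,B')$, and push forward to $X$. We obtain a $G$-invariant $M$-complement $B''$ whose lc places include those of $B'$. Then $B''\geq\Delta$ and $V_{B''}\subset V_B$, while $\omega_B^{-1}\notin V_{B''}$. This contradicts the choice of $B$.
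\end{proof}

\subsection{Torus actions in coordinates}

Here we translate the conclusions of the theorems into properties of $\omega$. Let $B$ be an $M$-complement on a rational surface $X$, and let $A\leqslant\Aut(X,B)$ be finite.

\begin{definition}
Generators $x,y$ of the field $\kk(X)$ are \emph{$A$-coordinates} if $A$ multiplies each of them by scalars. We then define $P\in\kk(x,y)$ by
\[
\omega=\frac1P\left(\frac{dx}{x}\wedge\frac{dy}{y}\right)^M.
\]
Note that $A$ also multiplies $P$ by scalars. We say that $A$ is \emph{toric} if $P$ is constant in some $A$-coordinates. We say that $A$ is \emph{split} if there are $A$-coordinates $(s,t)$ such that $A$ fixes $s$ and $P\in\kk(s)$.
\end{definition}

Both notions depend only on $\omega$ and on the action on $\kk(X)$. A split group is cyclic.

\begin{lemma}\label{lem:coordinates}
The following statements hold.
\begin{enumerate}
\item If $A$ is split, then the crepant transform of $B$ under $(s,t)\colon X\dashrightarrow\pp^1\times\pp^1$ is $D\times\pp^1+\pp^1\times\{0,\infty\}$, where $D$ is an $M$-complement on $\pp^1$.
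\item If $A$ is cyclic and toric, then it is split.
\item Suppose that, in some $A$-coordinates, $P$ is a Laurent polynomial whose Newton polygon is a segment of lattice length $\ell\geq0$. If $\ell=0$, then $A$ is toric. If $\ell>0$ and $s$ is a primitive monomial parallel to the segment, then the stabilizer of $s$ in $A$ is split and has index at most $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\omega=f(s)(ds\wedge dt/t)^M$ and $D=-\frac1M\ddiv(f\,ds^M)$. The coefficients $d_c$ of $D$ are at most one because $(X,B)$ is lc. It remains to see that $d_c\geq0$. Let $u\in\kk(s)$ be a uniformizer at $c$. It vanishes to some order $e\geq1$ along some prime divisor $E\subset X$. Up to a unit at $E$, the form $\omega$ equals $u^{M(1-d_c)}(du/u\wedge dt/t)^M$. As $du/u\wedge dt/t$ has at most a simple pole along $E$, we get
\[
0\geq\operatorname{ord}_E\omega\geq Me(1-d_c)-M,
\]
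so $d_c\geq0$.

(2) A generator of $A$ acts by $(\zeta^a,\zeta^b)$ for some root of unity $\zeta$. A monomial change of coordinates turns $(a,b)$ into $(0,\gcd(a,b))$.

(3) After a monomial change of coordinates, $P=t^wf(s)$. The divisors $\{t=0\}$ and $\{t=\infty\}$ have log discrepancies $-w/M$ and $w/M$, so $w=0$. If $\ell=0$, the same argument for $s$ shows that $P$ is constant. If $\ell>0$, the two extreme monomials of $P$ have the same character, so $A$ fixes $s^\ell$.
\end{proof}

\subsection{Del Pezzo surfaces and conic bundles with large automorphisms}

Let a finite group $G$ act faithfully on a smooth rational surface. The $G$-equivariant minimal model program ends with a smooth surface $Z$ which is either a del Pezzo surface or a \emph{$G$-conic bundle} $Z\to\pp^1$~\cite[Example 2.18]{KM98}. A $G$-conic bundle has $8-K_Z^2$ singular fibers. Each consists of two $(-1)$-curves, which are exchanged by some element of $G$. We write $G_b$ for the image of $G$ in $\Aut(\pp^1)$ and $G_f$ for the kernel. The group $G_f$ acts faithfully on a general fiber $F$.

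An $M$-complement on $\pp^1$ has at most $2M$ points in its support. Therefore,
\begin{equation}\label{eq:line}
\text{it is a sum of two points, or it has at most $8M^3$ automorphisms.}
\end{equation}

\begin{proposition}\label{prop:dichotomy}
For each $M$, there is a constant $N_0$ with the following property. Let $Z$ be a Fano type surface which is a smooth del Pezzo surface or a $G$-conic bundle, where $G\leqslant\Aut(Z)$ is finite and $|G|\geq N_0$. Let $B$ be a $G$-invariant $M$-complement on $Z$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $G$ has a split or toric subgroup of index at most $N_0$.
\item[(b)] $Z$ is a $G$-conic bundle, $\lfloor B\rfloor$ has exactly one horizontal component, this component is a section, and $|G_f|\leq 8M^3$.
\item[(c)] $Z$ is a $G$-conic bundle, the horizontal part of $B$ is an irreducible bisection $\Sigma$ with $\Sigma^2<0$, and $G_f$ has exponent at most two and order at most four.
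\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $M$. On a conic bundle we have $B\cdot F=2$.

\textit{Case 1:} $Z$ is a $G$-conic bundle and $\lfloor B\rfloor$ has two horizontal components.

They are sections and form the whole horizontal part of $B$. Let $x$ be a coordinate on the base. Let $t$ be a coordinate on the generic fiber with its zero and pole on the two sections. Then $\omega=f(x)(dx\wedge dt/t)^M$. Passing to a subgroup of index at most two, we may assume that $G$ preserves each section, so it preserves the line $\kk(x)t$. Then $G_f$ multiplies $t$ by roots of unity, so $G_f$ is split.

The $M$-complement $D$ of Lemma~\ref{lem:coordinates}(1) is $G_b$-invariant. By~\eqref{eq:line}, either $G_f$ has bounded index and we are done, or we may choose $x$ so that $D=\{0\}+\{\infty\}$. In the latter case, $\omega$ is a constant multiple of $(dx/x\wedge dt/t)^M$. Passing again to a subgroup of index at most two, we may assume that $G_b$ is cyclic of order $d$ and multiplies $x$ by scalars. Let $g\in G$ lift a generator, and write $(g^d)^*t=\mu^dt$ with $\mu\in\kk^*$. Then $\mu^{-1}g^*$ defines a semilinear action of $G_b$ on $\kk(x)t$. By Hilbert's Theorem 90, it fixes some $y=b(x)t\neq0$. Now $(x,y)$ are $G$-coordinates and $dx\wedge dy/y=dx\wedge dt/t$. So $G$ is toric, and (a) holds.

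\textit{Case 2:} $Z$ is a del Pezzo surface, or no horizontal component of $\lfloor B\rfloor$ has negative self-intersection.

By Lemma~\ref{lem:curves}, every irreducible curve on $Z$ has self-intersection at least $-2M$. We claim that $K_Z^2\geq-4M$. This is clear for del Pezzo surfaces. On a conic bundle, vertical curves and nef curves $C$ satisfy $K_Z\cdot C\leq0$, and the remaining ones satisfy $K_Z\cdot C\leq2M$. The horizontal coefficients of $B$ add up to at most two, so $-K_Z^2=K_Z\cdot B\leq4M$.

Thus, $\rho(Z)=10-K_Z^2$ is bounded. By Minkowski's bound for finite subgroups of ${\rm GL}_\rho(\zz)$, a subgroup $A\leqslant G$ of bounded index acts trivially on ${\rm Pic}(Z)$. It preserves each negative curve. Hence, it descends to a subgroup of $\Aut^0(Z_0)$, where $Z\to Z_0$ is a birational morphism onto $\pp^2$ or onto $\mathbb F_n$ with $n\leq2M$. Up to conjugation, $A$ lies in the standard Levi subgroup of $\Aut^0(Z_0)$, which is a finite central quotient of ${\rm SL}_3$, ${\rm SL}_2\times{\rm SL}_2$, or ${\rm GL}_2$. By Jordan's theorem for matrix groups, the preimage of $A$ has an abelian, hence diagonalizable, subgroup of bounded index. So we may assume that $A$ lies in the torus of the toric surface $Z_0$.

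Since $\omega^{-1}\in H^0(Z_0,-MK_{Z_0})$, in toric coordinates $P$ is a Laurent polynomial supported on the polygon of $-MK_{Z_0}$. For given $M$, there are finitely many such polygons. If the exponents of $P$ are not collinear, then $A$ is killed by two independent characters taken from a finite list. This bounds $|G|$, which is excluded for large $N_0$. So the exponents lie on a segment of bounded length, and Lemma~\ref{lem:coordinates}(3) gives (a).

\textit{Case 3:} $Z$ is a $G$-conic bundle and $\lfloor B\rfloor$ has exactly one horizontal component $\Sigma$, with $\Sigma^2<0$.

If $\Sigma$ is a section, then~\eqref{eq:line} applied to $B|_F$ gives (b). Otherwise, $\Sigma$ is a bisection and is the whole horizontal part of $B$. Let $g\in G_f$. If $g$ exchanges the two points of $\Sigma\cap F$, then it is an involution. If not, it fixes $\Sigma$, and its multipliers on $F$ at these points are $\lambda$ and $\lambda^{-1}$ for some root of unity $\lambda$. The multiplier is constant along the irreducible curve $\Sigma$, so $\lambda^2=1$. In both cases $g^2=1$. As $G_f\leqslant{\rm PGL}_2(\kk)$, we obtain (c).
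\end{proof}

This proposition and Corollary~\ref{cor:invariant} already prove Theorem~\ref{thm:rank2}. The next two subsections deal with cases (b) and (c) for cyclic groups. There, we choose the coordinate $x$ on the base so that $G_b$ multiplies it by scalars. Then $G_b$ acts freely on $\Gm=\pp^1\setminus\{0,\infty\}$, so
\begin{equation}\label{eq:orbits}
\text{an invariant subset of $\pp^1$ with fewer than $|G_b|$ points lies in $\{0,\infty\}$.}
\end{equation}

\subsection{Surface fibrations with a boundary section}

This is the only case in which we use maximality.

\begin{proposition}\label{prop:section}
Let $X$ be a Fano type surface, $G\leqslant\Aut(X)$ a finite cyclic group, $B$ a maximal $G$-invariant $M$-complement, and $Y$ a good model. Let $Y\to\pp^1$ be a $G$-equivariant $\pp^1$-fibration with $|G_b|>3M^3$. Assume that the horizontal part of $S=\lfloor B_Y\rfloor$ is a section $\sigma$. Then $G$ has a split subgroup of index at most $M$.
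\end{proposition}

\begin{proof}
Put $R=B_Y-S$.

\textit{Step 1:} We show that $S$ is a chain.

The divisor $(B_Y-\sigma)|_\sigma$ is an invariant $M$-complement on $\sigma$, so it equals $\{0\}+\{\infty\}$ by~\eqref{eq:orbits}. Since $B_Y$ is snc along $\sigma$, exactly two other components of $B_Y$ meet $\sigma$. They have coefficient one, so they are vertical. Contracting all the fiber components disjoint from $\sigma$ gives an equivariant morphism $\phi\colon Y\to T$ to a $\pp^1$-bundle, which is an isomorphism near $\sigma$. We have
\begin{equation}\label{eq:shape}
B_T=\sigma+F_0+F_\infty+H,\qquad H\geq0,\quad \Supp H\cap\sigma=\emptyset,\quad H\cdot F=1,
\end{equation}
where $F_0$ and $F_\infty$ are the fibers over $0$ and $\infty$.

Any divisor of the shape~\eqref{eq:shape} defines an lc pair. Indeed, $H$ contains no fiber, so by (F2) the pair $(T,F_c+H)$ is lc along each fiber $F_c$. In our case $\lfloor H\rfloor=0$, and $H$ has multiplicity at most one everywhere. So the non-klt locus of $(T,B_T)$ is $\sigma\cup F_0\cup F_\infty$. By the connectedness theorem~\cite[Theorem 5.48]{KM98}, $S$ is connected. It lies in the union of $\sigma$ and two fibers, so it is a tree of smooth rational curves. For each component $E$ of $S$, adjunction gives
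\[
0\leq R\cdot E=2-(S-E)\cdot E.
\]
Hence, $S$ is a chain, $R$ is disjoint from its inner components, and $R\cdot E=1$ for each of its two ends. The section $\sigma$ is an inner component. The group $G$ preserves $\sigma$ and each of its neighbors, hence every component of $S$.

\textit{Step 2:} We show that $R$ is not big.

Suppose that it is, and let $R=R^++R^-$ be its Zariski decomposition, with $R^+$ nef and $0\leq R^-\leq R$. By (F1), $R^+$ defines an equivariant birational morphism $\pi\colon Y\to W$. It contracts $R^-$ and the inner components of $S$. Writing $S_W=\pi_*S$, we have
\[
K_Y+S+R^-=\pi^*(K_W+S_W)\sim_\qq-R^+.
\]
So $(W,S_W)$ is lc but not klt, and $-(K_W+S_W)$ is ample. The surface $W$ is of Fano type, hence klt, so $S_W\neq0$. Thus, some end $E$ of $S$ satisfies $R^+\cdot E>0$, that is, $R^-\cdot E<1$.

Let $q$ be the point where $E$ meets $S-E$. The different of $(W,S_W)$ on $E$ is $q+R^-|_E$, and $q\notin\Supp R^-$. Only $q$ has coefficient one, so $E\simeq\pi(E)$ by (F3). Non-zero standard coefficients are at least $\frac12$, so $R^-|_E$ is supported on at most one point. The cyclic group $G$ has at least two fixed points on $E$. Hence, there is a $G$-fixed point $p\in E\setminus\{q\}$ with $\Supp(R^-|_E)\subset\{p\}$.

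For $k$ large and divisible, Serre vanishing shows that the equivariant restriction map
\[
H^0\big(W,-k(K_W+S_W)\big)\longrightarrow H^0\big(E,-k(K_W+S_W)|_E\big)
\]
is surjective. A section on $E\simeq\pp^1$ which vanishes only at $p$ is an eigenvector of $G$. Lift it to an eigenvector $\theta$, and set
\[
B^\sharp:=S+R^-+\tfrac1k\pi^*\ddiv(\theta)\sim_\qq-K_Y.
\]
The section $\theta$ does not vanish at $\pi(q)=\pi(\sigma)$, so $B^\sharp-S$ is disjoint from $\sigma$. Thus, $\phi_*B^\sharp$ has the shape~\eqref{eq:shape}, and $B^\sharp$ is a $G$-invariant complement on $Y$. Since $B^\sharp\geq S$, every lc place of $B$ is an lc place of $B^\sharp$. Moreover, $(B^\sharp-E)|_E=q+p$, so by (F2) it has an lc place with center $p$. The pair $(Y,S)$ has no such place. The push-forward of $B^\sharp$ to $X$ contradicts the maximality of $B$.

\textit{Step 3:} We show that the horizontal part $C$ of $\Supp R$ is \'etale over $\Gm$.

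The degree $d$ of $C$ over $\pp^1$ satisfies $2\leq d\leq M$. By Step 2, no effective divisor supported on $C$ has positive self-intersection. By Lemma~\ref{lem:curves}, the components $C_i$ are smooth rational curves with $C_i^2\geq-2M$. From $(C_i+C_j)^2\leq0$ we get $C_i\cdot C_j\leq2M$. So $C$ has at most $M^3$ singular points. By the Hurwitz formula, its components have at most $2M$ ramification points in total. The claim follows from~\eqref{eq:orbits}.

\textit{Step 4:} We compute $P$.

Identify $T\setminus(\sigma\cup F_0\cup F_\infty)$ with $\Gm\times\mathbb A^1$, with coordinates $(x,y)$. By Step 3, after a base change $x=z^e$, the divisor $MH$ splits into $d$ branches $y=a_i(z)$, with $a_i\in\kk[z^{\pm1}]$. Their multiplicities $m_i$ add up to $M$. Translating $y$ by an element of $\kk[x^{\pm1}]$, we may assume that $\sum m_ia_i=0$. Then $G$ preserves the section $y=0$, so it multiplies $y$ by units of $\kk[x^{\pm1}]$. These are constants because $G$ is finite.

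Let $n_c$ be the number of blow-ups that $\phi$ performs over $c\in\Gm$. Since $B_Y\geq0$, the boundary has multiplicity at least one at each center. The branches of $H$ are smooth and their coefficients add up to one. By induction, each center lies on all the branches and each exceptional curve has coefficient zero. On $Y$ the branches are disjoint, by Step 3. So any two of them have contact of order exactly $n_c$ over $c$.

Put $h=\prod_c(x-c)^{n_c}$, which $G$ multiplies by scalars. We have shown that $(a_i-a_j)/h$ is a non-zero monomial in $z$ for all $i\neq j$. The identities $(a_i-a_j)+(a_j-a_l)=a_i-a_l$ force these monomials to have a common exponent $r$. As $\sum m_ia_i=0$, we get $a_i=\lambda_ihz^r$ with $\lambda_i\in\kk$. Comparing divisors on $\Gm\times\mathbb A^1$, we find an integer $\nu$ such that, up to a scalar,
\[
\omega=\frac{(dx/x\wedge dy)^M}{x^\nu\prod_i(y-a_i)^{m_i}}.
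\]
In the $G$-coordinates $(x,y_1)$, where $y_1=y/h$, this means that
\[
P=x^\nu\prod_i\left(1-\lambda_iz^r/y_1\right)^{m_i}.
\]
This function lies in $\kk(x,y_1)$, so it is a Laurent polynomial in $x$ and $y_1$. Its Newton polygon is a segment parallel to $(r/e,-1)$, of lattice length at most $M$. We conclude by Lemma~\ref{lem:coordinates}.
\end{proof}

\subsection{Surface fibrations with a boundary bisection}

This is the case in which the obstruction appears.

\begin{proposition}\label{prop:bisection}
In case {\rm(c)} of Proposition~\ref{prop:dichotomy}, assume that $G$ is cyclic and $|G_b|>2M$. Then the subgroup $A$ of elements of odd order is split, and $G$ contains an involution fixing an irrational curve.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:curves}, $\Sigma\simeq\pp^1$. By~\eqref{eq:orbits}, the two branch points of $\Sigma\to\pp^1$ are $0$ and $\infty$, and the $M$-complement $(B-\Sigma)|_\Sigma$ is supported over them. In particular, $\kk(\Sigma)=\kk(\sqrt x)$.

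Since $A\cap G_f=1$, the generic fiber descends to a conic over $\kk(x)^A$, which has a point by Tsen's theorem. So the generic fiber has an $A$-invariant rational point. Choose an affine coordinate $y$ on its complement such that $\Sigma=\{y^2=x\}$. An element $g\in A$ acts by $g^*y=uy+v$ with $u,v\in\kk(x)$. It preserves $\Sigma$, so $v=0$ and $u^2=g^*x/x\in\kk^*$. Thus, $(x,y)$ are $A$-coordinates and $A$ fixes $s=y^2/x$. We can write
\[
\omega=f(x)\left(\frac{dx\wedge dy}{y^2-x}\right)^M.
\]
The residue of $\omega$ along $\Sigma$ is $\pm f(y^2)\,dy^M$, and its divisor is $-M(B-\Sigma)|_\Sigma$. Hence, $f$ is a monomial, and $P$ is a monomial times $(s-1)^M$. By Lemma~\ref{lem:coordinates}(3), $A$ is split.

As $B-\Sigma$ is vertical, we have $0\geq(K_Z+\Sigma)^2=K_Z^2-4-\Sigma^2$. So $K_Z^2<4$, and there are more than four singular fibers. Choose one over a point $c\in\Gm$, and let $\iota\in G$ exchange its components. Since $\iota$ fixes $c$, it lies in $G_f$, so it is an involution. The horizontal part $\Gamma$ of its fixed locus is a smooth $G$-invariant double cover of $\pp^1$. The only fixed point of $\iota$ over $c$ is the node of the fiber. So $\Gamma$ is branched over $c$, hence over its whole orbit, which has more than two points. Therefore, $\Gamma$ is irreducible of positive genus.
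\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

We prove versions for log pairs, starting with rank two. A Fano type surface always has a complement, so Theorems~\ref{thm:rank2} and~\ref{thm:main} are obtained by taking $\Delta=0$.

\begin{theorem}
Let $\Lambda\subset\qq\cap[0,1]$ be a DCC set with rational accumulation points. There is a positive integer $N=N(\Lambda)$ with the following property. Let $X$ be a Fano type surface, and assume that:
\begin{enumerate}
\item $G\leqslant\Aut(X)$ is a finite group with no cyclic subgroup of index at most $N$; and
\item $\Delta$ is a $G$-invariant boundary with coefficients in $\Lambda$, bounded above by a complement.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:rank2} holds with $B\geq\Delta$.
\end{theorem}

\begin{proof}
Let $M=M(\Lambda)$, and let $B\geq\Delta$ be given by Corollary~\ref{cor:invariant}. Take $N\geq\max\{N_0!,96M^3\}$. Run a $G$-equivariant minimal model program on a good model, and apply Proposition~\ref{prop:dichotomy} to the outcome $(Z,B_Z)$.

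A finite subgroup of ${\rm PGL}_2(\kk)$ has a cyclic subgroup of index at most $12$. In cases (b) and (c), lifting a generator of such a subgroup of $G_b$ gives a cyclic subgroup of $G$ of index at most $96M^3$. So these cases do not occur. Split groups are cyclic, so $G$ has a toric subgroup of index at most $N_0$. Its normal core $A$ is toric, hence abelian, and has index at most $N_0!$. The $A$-coordinates $(x,y)$ give the map to $\pp^1\times\pp^1$. Finally, $B=-\ddiv_X(dx/x\wedge dy/y)$, so $K_X+B\sim0$ and $B'$ is the toric boundary.
\end{proof}

\begin{theorem}\label{thm:cyclic-pairs}
There is a positive integer $N$ with the following property. Let $X$ be a Fano type surface, and assume that:
\begin{enumerate}
\item $G\leqslant\Aut(X)$ is a finite cyclic group of order at least $N$; and
\item $\Delta$ is a $G$-invariant reduced divisor, bounded above by a complement.
\end{enumerate}
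Then the conclusion of Theorem~\ref{thm:main} holds with $B\geq\Delta$.
\end{theorem}

\begin{proof}
Let $B\geq\Delta$ be the maximal $M$-complement of Lemma~\ref{lem:maximal}. Let $N$ be a multiple of $M$ greater than $N_0$ and $24M^6$. Run a $G$-equivariant minimal model program $Y\to Z$ on a good model, and apply Proposition~\ref{prop:dichotomy} to $(Z,B_Z)$.

In case (a), there is a split subgroup $A$ of index at most $N$, by Lemma~\ref{lem:coordinates}(2). In the other cases, $|G_b|>3M^3$. In case (b), Proposition~\ref{prop:section} applied to $Y\to Z\to\pp^1$ gives a split subgroup $A$ of index at most $M$. In case (c), Proposition~\ref{prop:bisection} gives a split subgroup $A$ as in the second alternative of Theorem~\ref{thm:main}(4). In every case, Lemma~\ref{lem:coordinates}(1) provides the model $(X',B')$, and $A$ lies in the torus which rescales $t$.
\end{proof}

\section{Large cyclic automorphisms outside every torus}

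In this section, we show that neither the exception in Theorem~\ref{thm:main} nor the hypothesis that $\Delta$ is reduced in Theorem~\ref{thm:cyclic-pairs} can be removed. The obstruction is the classical one used in~\cite{BB00,Bla07}.

\begin{lemma}\label{lem:obstruction}
Let $\Gm$ act faithfully on a rational surface $X'$, and let $\Gamma$ be an irrational curve on a birational model of $X'$. Then the valuation of $\Gamma$ is not $\Gm$-invariant, and no non-trivial element of $\Gm$ fixes $\Gamma$.
\end{lemma}

\begin{proof}
The action is faithful, so there is a rational eigenfunction $t$ of weight one, and $\kk(X')=\kk(X')^{\Gm}(t)$. By L\"uroth's theorem, $\kk(X')^{\Gm}=\kk(s)$. So we may assume that $X'=\pp^1\times\pp^1$, with $\Gm$ acting on the second factor. Exceptional divisors over a smooth surface are rational, so $\Gamma$ appears as a curve on $X'$. But all the invariant curves of this action are rational, and a non-trivial element fixes only the curves $\{t=0\}$ and $\{t=\infty\}$.
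\end{proof}

The automorphisms below are roots of de Jonqui\`eres involutions. Blanc constructed such roots of every even order as birational maps~\cite[\S3]{Bla07}. What matters here is that some of them act biregularly on Fano type surfaces.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $n=2^{k-1}$, and consider
\[
\widetilde X=\{u^2-v^2=z_0^{2n}+z_1^{2n}\}\subset\pp(1,1,n,n)_{z_0,z_1,u,v}.
\]
This hypersurface is quasi-smooth and well formed, and $-K_{\widetilde X}=\mathcal O(2)$. So it is a klt del Pezzo surface. Let $\zeta$ be a primitive $2n$-th root of unity, and define commuting automorphisms
\[
g(z_0,z_1,u,v)=(z_0,\zeta z_1,u,v),\qquad \tau(z_0,z_1,u,v)=(z_0,-z_1,u,-v).
\]
The involution $\tau$ has finitely many fixed points, so $X=\widetilde X/\tau$ is a klt del Pezzo surface. As $\tau\notin\langle g\rangle$, the group $G=\langle g\rangle\simeq\zz_{2^k}$ acts faithfully on $X$.

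On the curve $\{v=0\}$, the involutions $\iota=g^n$ and $\tau$ coincide. So $\iota$ fixes the image $\Gamma\subset X$ of this curve. Setting $z_0=1$ and $x=z_1^2$, we see that $\Gamma$ is birational to $\{u^2=1+x^n\}$, which has genus $n/2-1\geq1$. Every non-trivial subgroup of $G$ contains $\iota$, so Lemma~\ref{lem:obstruction} applies. Finally, if $2^k>N$, then every subgroup of index at most $N$ is non-trivial. Hence, no constant $N$ satisfies~\cite[Theorem 1]{Mor20a}.
\end{proof}

\begin{remark}
The statement remains false if one only asks that $A$ and $\Gm$ both act on $X'$, with no relation between the two actions. Indeed, take $A\leqslant G$ as above with $|A|\geq8$, and replace $X'$ by its minimal resolution. A semisimple automorphism of a linear algebraic group preserves a maximal torus~\cite[Theorem 7.5]{Ste68}. So $A$ normalizes a maximal torus of $\Aut^0(X')$, which has dimension one or two. Elements of $2$-power order in ${\rm GL}_2(\zz)$ have order at most four, so $\iota$ commutes with this torus. The torus then preserves $\Gamma$, contrary to Lemma~\ref{lem:obstruction}.
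\end{remark}

\begin{example}\label{ex:pair}
For any $n\geq2$, let $V=\pp(1,1,n)$ and $C=\{u^2=z_0^{2n}+z_1^{2n}\}$. The curve $C$ is smooth of genus $n-1$ and avoids the vertex. The pair $(V,\frac12C)$ is klt, $-(K_V+\frac12C)$ is ample, and the pair is invariant under the group $\zz_n$ which rescales $z_1$. Let $B\geq\frac12C$ be any complement. A $\Gm$-action on a crepant model of $(V,B)$ would preserve each component of the boundary on the minimal resolution of that model. One of these components is $C$, contrary to Lemma~\ref{lem:obstruction}. So~\cite[Theorem 3.2]{Mor20a} fails for $\Lambda=\{\frac12\}$, even for groups of prime order.

In particular, the invariant $2$-complement $\frac12C+\{z_0z_1=0\}$ of the toric surface $V$ has no crepant torus action. Thus, even when $\Delta=0$, one cannot start from an arbitrary invariant complement of bounded index, as is done in~\cite{Mor20a}. This is why we choose a maximal one.
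\end{example}

\end{document}
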